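\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\EE}{\mathfrak E}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Renner monoids and their smallest reflection covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Everitt and Fountain showed that the Renner monoid of a reductive monoid with zero is a quotient of a reflection monoid. We extend this to generalized Renner monoids over Coxeter groups. For a finite Coxeter group the order of our cover is linear in the size of the cross-section lattice, with an essentially optimal constant. We also decide exactly which Renner monoids have a least cover. For irreducible representations of classical groups we find the logarithmic asymptotics of the smallest order of a reflection monoid mapping onto the Renner monoid.
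\end{abstract}

\section*{Introduction}

A Weyl group does two jobs: it indexes the Bruhat cells of a reductive group, and it acts on a Euclidean space by reflections. For the monoid of all $n\times n$ matrices, the rook monoid does both. For a general reductive monoid $\M$ with zero the jobs are shared. The Bruhat cells are indexed by the Renner monoid $R_\M$, which is built from the faces of a polyhedral cone $\sigma$. The partial reflections belong to a reflection monoid $N_\M=M(W,\cS_\M)$, introduced by Everitt and Fountain, which is built from the linear spans of these faces. Their theorem \cite[Theorem 8.1]{EF1} gives a surjective homomorphism $N_\M\to R_\M$, injective precisely when $\sigma$ is simplicial. They return to Renner monoids in \cite{EF2}, where the aim is to find presentations.

Simplicial cones are rare, so one would like to know how good this covering is for the others. It can be wasteful: if $W$ is trivial and $\sigma$ is the cone on an $f$-gon, then $|R_\M|=2f+2$ while $|N_\M|=\binom f2+f+2$. How small can a reflection monoid mapping onto $R_\M$ be? We know of no earlier work on this question. Call such a monoid a \emph{cover} if, like $N_\M$, it has the same reflection group $W$, and write $c(R)$ for the smallest order of a cover of $R$.

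Our first result, Theorem \ref{thm:uniform}, is a new cover that needs neither a cone nor a zero. It applies to Godelle's generalized Renner monoids \cite{Godelle} of finite rank with finite cross-section lattice $\Lambda$, and so to finite monoids of Lie type and to monoids attached to Kac--Moody groups. When $W$ is finite it gives
\[
c(R)\le |\EE(W)|\cdot|\Lambda|,
\]
where $\EE(W)$ is a reflection monoid depending only on $W$. In particular $c(R)/|R|$ is bounded once $W$ is fixed.

Next, Theorem \ref{thm:least} determines the $\M$ for which some cover lies inside all the others. The criterion is read off from the facet normals of $\sigma$, and the least cover is then $N_\M$. The symplectic monoids satisfy it. So does Vinberg's enveloping monoid $\Env$ \cite{Vinberg}, whose least cover is $\EE(W)$. Hence for a Weyl group of rank $n$ the constant above is best possible to within a factor $4^n$. For the classical groups the constant itself is $\exp((\kappa+o(1))n^2)$, with an explicit $\kappa$.

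Finally we allow the reflection group to change. Suppose that $\M$ comes from an irreducible representation of a classical group of rank $n$, and that $\sigma$ has $f$ facets. Theorem \ref{thm:orders} shows that the smallest reflection monoid of any kind mapping onto $R_\M$ has order
\[
f^{(1+o(1))n},
\]
uniformly in the representation. For the symplectic monoid this is $2^{(1+o(1))n^2}$, although $R_\M$ has only $\exp(O(n\log n))$ elements. The counting adapts an argument of Odlyzko \cite{Odlyzko}, which Zuev \cite{Zuev} used to count the subspaces spanned by $\pm1$ vectors.

Covers are defined in \S\ref{sec:covers}, and the three theorems occupy \S\S\ref{sec:uniform}--\ref{sec:orders}. We do not obtain a formula for $c(R)$ valid for every $R$, and \S\ref{sec:complements} explains one obstacle to finding such a formula.

\section{Reflection covers}\label{sec:covers}

Vector spaces are real and finite dimensional, and groups act on the right. We use the language of \cite{EF1}. A \emph{system} for $G\subset GL(U)$ is a $G$-invariant set $\cS$ of subspaces that contains $U$ and is closed under intersection. The restrictions $g_X$, for $g\in G$ and $X\in\cS$, form a monoid $M(G,\cS)$ of partial maps, called a \emph{reflection monoid} if $G$ is generated by reflections. We identify its idempotents with the members of $\cS$, and write $G_X$ for the isotropy group (pointwise stabilizer) of $X$. The same notation is used for systems of subsets.

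Let $R=EW$ be a factorizable inverse monoid with idempotents $E$ and units $W$. For $e\in E$ put
\[
e^w=w^{-1}ew,\qquad W(e)=\{w\mid e^w=e\},\qquad W_*(e)=\{w\mid ew=e\}.
\]
A homomorphism $\theta:M(G,\cS)\to R$ amounts to a group homomorphism $G\to W$ and an equivariant monoid homomorphism $\cS\to E$ such that $\theta(G_X)\subset W_*(\theta(X))$ for all $X$. It is onto exactly when both maps are onto. It is an isomorphism exactly when both are bijective and these inclusions are equalities \cite[\S2]{EF1}.

Now let $(W,S)$ be a Coxeter system with $S$ finite. Fix a faithful reflection representation
\[
xs=x-\alpha_s^\vee(x)\alpha_s\qquad(x\in V_0,\ s\in S)
\]
in which the roots $\alpha_s\in V_0$ are linearly independent, as are the coroots $\alpha_s^\vee\in V_0^*$. If $W$ is finite we take the usual Euclidean space spanned by the roots. Otherwise we take $\alpha_s^\vee(\alpha_t)=-2\cos(\pi/m_{st})$, and both independence conditions can be met in dimension $2|S|$.

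\begin{definition}
Let $R$ have unit group $W$. A \emph{cover} of $R$ is a reflection monoid $M(W,\cS)$, in a space $U$ that is the direct sum of $V_0$ and a trivial $W$-module, together with a surjective homomorphism $\theta:M(W,\cS)\to R$ that is the identity on $W$. An \emph{embedding} of covers is an injective homomorphism that is the identity on $W$ and commutes with the maps to $R$. A cover is \emph{least} if it embeds in every cover.
\end{definition}

All our covers are produced by finding a vector to stand for each idempotent.

\begin{lemma}\label{lem:marker}
Let $E'$ be a $W$-invariant generating set of the monoid $E$, and let $X_e\subset U$, for $e\in E'$, be subspaces with $X_{e^w}=X_ew$. Suppose that for each $a\in E$ there is a vector $p_a\in U$, with stabilizer contained in $W_*(a)$, such that
\[
p_a\in X_e\iff a\le e\qquad(e\in E').
\]
Then the $X_e$ generate the system of a cover of $R$ in which $\theta(X_e)=e$.
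\end{lemma}

\begin{proof}
The subspaces $X_A=\bigcap_{e\in A}X_e$, for finite $A\subset E'$, form a system. Let $a$ be the product of the members of $A$, so that $p_a\in X_A$. If $X_A\subset X_e$ then $a\le e$. Hence $a$ depends only on $X_A$, and $X_A\mapsto a$ is an equivariant homomorphism onto $E$. The isotropy group of $X_A$ fixes $p_a$, so lies in $W_*(a)$.
\end{proof}

Call $x\in V_0$ \emph{dominant} if every $\alpha_s^\vee(x)\ge0$. Its stabilizer is then $W_J$, where $J=\{s\mid\alpha_s^\vee(x)=0\}$, and $\alpha_s^\vee(xw)\ge0$ whenever $\ell(ws)>\ell(w)$ \cite[\S5.13]{Humphreys}. Every $J\subset S$ occurs. We recall a standard consequence.

\begin{lemma}\label{lem:dominant}
Let $x$ be dominant with stabilizer $W_J$. Then $x-xw$ is a non-negative combination of the $\alpha_s$. It involves only the $\alpha_s$ with $s\in K$ if and only if $w\in W_JW_K$.
\end{lemma}

\begin{proof}
The ``if'' is clear. For the rest we may take $w$ shortest in $W_Jw$, with reduced expression $s_1\cdots s_r$. Then $x-xw=\sum c_i\alpha_{s_i}$, where $c_i=\alpha_{s_i}^\vee(xs_1\cdots s_{i-1})\ge0$. If $c_i=0$, deleting $s_i$ gives a shorter element of $W_Jw$. So every $c_i$ is positive, and the result follows.
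\end{proof}

\section{A cover for generalized Renner monoids}\label{sec:uniform}

Following \cite[Definition 1.4]{Godelle}, $R=EW$ is a \emph{generalized Renner monoid} if $E$ has a subsemilattice $\Lambda$, the \emph{cross-section lattice}, with these properties:
\begin{description}
\item[(R1).] $\Lambda$ meets each $W$-orbit in $E$ exactly once;
\item[(R2).] any pair $a\le e$ in $E$ is simultaneously conjugate to a pair in $\Lambda$;
\item[(R3).] for $e\in\Lambda$ there are subsets $\lambda_*(e)\subset\lambda(e)\subset S$ with $W_*(e)=W_{\lambda_*(e)}$ and $W(e)=W_{\lambda(e)}$;
\item[(R4).] the map $e\mapsto\lambda^*(e)=\lambda(e)\setminus\lambda_*(e)$ preserves order.
\end{description}
The Renner monoids of reductive monoids, of finite monoids of Lie type and of Mokler's face monoids of Kac--Moody groups are examples \cite[\S1]{Godelle}. So are those attached to highest weight representations of Kac--Moody groups \cite[Theorem 4.36]{LLM}.

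Choose $\omega_s\in V_0^*$ with $\omega_s(\alpha_t)=\delta_{st}$, and write $\omega(x)=(\omega_s(x))_{s\in S}\in\R^S$.

\begin{definition}
Let $W$ act on $V_0\oplus\R^S$, trivially on the second summand. Let $\cL$ be the system generated by the hyperplanes $\{(x,t)\mid\omega_s(x)=t_s\}$, for $s\in S$. The \emph{enveloping reflection monoid} of $W$ is $\EE(W)=M(W,\cL)$.
\end{definition}

It is finite when $W$ is. The name is explained in Example \ref{ex:env}.

\begin{theorem}\label{thm:uniform}
Let $R$ be a generalized Renner monoid with $S$ and $\Lambda$ finite. Then $R$ has a cover that is isomorphic to a submonoid of $\EE(W)\times\Lambda$. In particular, if $W$ is finite then
\[
c(R)\le|\EE(W)|\cdot|\Lambda|.
\]
\end{theorem}

\begin{proof}
For $K\subset S$ put $Z_K=\{(x,t)\mid\omega_s(x)=t_s\text{ for all }s\notin K\}$. This is a $W_K$-invariant member of $\cL$. Let $U=V_0\oplus\R^S\oplus\R^\Lambda$, where $\R^\Lambda$ is a trivial module with basis $\delta_b$, $b\in\Lambda$. For $e\in\Lambda$ put
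\[
Q_e=\operatorname{span}\{\delta_b\mid b\le e\},\qquad X_e=Z_{\lambda(e)}\oplus Q_e.
\]
As $X_e$ is $W(e)$-invariant, the rule $X_{e^w}=X_ew$ attaches a subspace to every idempotent. For $b\in\Lambda$ choose a dominant $x_b$ with stabilizer $W_*(b)$, and let $p_b=(x_b,\omega(x_b),\delta_b)$. We claim that for $b,e\in\Lambda$ and $w\in W$,
\begin{equation}\label{eq:marker}
p_bw\in X_e\iff\bigl(b\le e\text{ and }w\in W_*(b)W(e)\bigr)\iff b^w\le e.
\end{equation}
The first equivalence is Lemma \ref{lem:dominant}. If $b\le e$ and $w=uv$ with $u\in W_*(b)$ and $v\in W(e)$, then $b^w=b^v\le e^v=e$. Conversely, let $b^w\le e$. By (R1) and (R2) there is a $g\in W$ with $b^{wg}=b$ and $e^g=e$. Thus $b\le e$ and $w\in W(b)W(e)$. Since $W_*(b)$ is normal in $W(b)$ we have $W(b)=W_*(b)W_{\lambda^*(b)}$, and $W_{\lambda^*(b)}\subset W(e)$ by (R4). This proves (\ref{eq:marker}).

The stabilizer of $p_bw$ is $W_*(b^w)$. So Lemma \ref{lem:marker} applies with $E'=E$, using $p_bw$ for the idempotent $b^w$, and gives a cover. Because $Q_e\cap Q_{e'}=Q_{ee'}$, each member of its system has the form $Z\oplus Q_e$, for unique $Z\in\cL$ and $e\in\Lambda$. The map $w_{Z\oplus Q_e}\mapsto(w_Z,e)$ is an injective homomorphism into $\EE(W)\times\Lambda$.
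\end{proof}

\section{Reductive monoids and least covers}\label{sec:least}

Let $\M$ be a reductive monoid with zero, with maximal torus $T$ and Weyl group $W$ of rank $n$. The characters of $\overline T$ generate a $W$-invariant, full dimensional, strongly convex polyhedral cone $\sigma$ in $V=\mathfrak X(T)\otimes\R$. By \cite[Theorem 8.1]{EF1}, $R_\M$ is the monoid of restrictions of elements of $W$ to faces of $\sigma$. So its idempotents are the faces $\tau$, and $W_*(\tau)$ is the pointwise stabilizer of $\tau$. The system $\cS_\M$ of the cover $N_\M$ is generated by the spans of the faces, or equivalently by the hyperplanes spanned by the facets. For a facet $F$ we have $W_*(F)=1$, since the reflection in its span does not preserve $\sigma$.

We give every $W$-module an invariant inner product. Thus $V=V_0\oplus V^W$, and the $\omega_s$ become positive multiples of the fundamental weights. Write $v_0$ for the component of a vector $v$ in $V_0$. There are vectors $\nu_F\in V_0$ and $z_F\in V^W$ such that
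\[
\sigma=\{v\mid\ip v{\nu_F}\le\ip v{z_F}\text{ for all facets }F\},
\]
with equality defining $F$, and with $\nu_{Fw}=\nu_Fw$ and $z_{Fw}=z_F$. Choose representatives $F_1,\ldots,F_d$ of the orbits of facets so that $\nu_j=\nu_{F_j}$ is dominant. Put $z_j=z_{F_j}$, and let $W_{K_j}=W(F_j)$ be the stabilizer of $\nu_j$. For a set $A$ of facets let
\[
D(A)=\operatorname{span}\{\nu_F-\nu_{F'}\mid F,F'\in A\text{ lie in the same orbit}\}.
\]

In any cover, the members of the system mapping to a facet $F$ are closed under intersection, so there is a smallest one, $X_F$. Clearly $X_{Fw}=X_Fw$. Put
\[
X_A=\bigcap_{F\in A}X_F,\qquad Y_F=X_F^\perp,\qquad Y_A=X_A^\perp=\sum_{F\in A}Y_F.
\]
Every face is an intersection of facets, so the $X_A$ are the system of a cover inside the given one. We call a cover of this form a \emph{facet cover}; $N_\M$ is an example. In a facet cover $X_F$ is the only idempotent over $F$. Hence any embedding of a cover in a facet cover is an isomorphism.

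\begin{theorem}\label{thm:least}
For a reductive monoid $\M$ with zero the following are equivalent:
\begin{description}
\item[(i).] $R_\M$ has a least cover;
\item[(ii).] $N_\M$ is a least cover of $R_\M$;
\item[(iii).] $z_1,\ldots,z_d$ are linearly independent, and the non-zero $\nu_j$ are positive multiples of pairwise distinct fundamental weights.
\end{description}
When they hold, $c(R_\M)=|N_\M|$.
\end{theorem}

\begin{proof}
By the preceding paragraph, (i) and (ii) are each equivalent to the statement that all facet covers are isomorphic. Such an isomorphism matches up the subspaces $X_A$ and preserves their isotropy groups.

\smallskip
\emph{Necessity of} (iii). We construct two facet covers. In each we give $W_{K_j}$-invariant subspaces $X_{F_j}\subset U$ and an equivariant map $p:\sigma\to U$ such that $p(v)_0=v_0$, and such that $p(v)\in X_{F_j}$ if and only if $v\in F_j$. Lemma \ref{lem:marker} then applies with $E'$ the set of facets. For a face $\tau$ one uses $p(v)$, where $v$ is a relative interior point of $\tau$ with stabilizer $W_*(\tau)$.

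For the first, take
\[
U=V_0\oplus\R^d,\qquad X_{F_j}=\{(x,t)\mid\ip x{\nu_j}=t_j\},\qquad p(v)=\bigl(v_0,(\ip v{z_j})_j\bigr).
\]
As $\sigma$ is strongly convex, the $\nu_F$ span $V_0$ and the $z_j$ span $V^W$. Averaging over $W$ shows that the normals of the hyperplanes $X_F$ span $U$. So the intersection lattice of the $X_F$ has rank $n+d$, whereas $\cS_\M$ has rank $n+\dim V^W$. The $z_j$ must therefore be independent. It follows that in $N_\M$ we have $Y_A\cap V_0=D(A)$, so a reflection fixes $X_A$ pointwise only if its root lies in $D(A)$.

For the second, let $v^+$ be the dominant conjugate of $v$, and take $U=V_0\oplus\R^S\oplus\R^d$ with
\[
X_{F_j}=\{(x,t,u)\mid(x,t)\in Z_{K_j},\ u_j=0\},\qquad
p(v)=\bigl(v_0,\ \omega(v^+_0),\ (\ip{v^+}{z_j-\nu_j})_j\bigr).
\]
For $v\in\sigma$ we have $\ip v{z_j-\nu_j}=\ip{v^+}{z_j-\nu_j}+\ip{v^+-v}{\nu_j}$. Both terms are non-negative. By Lemma \ref{lem:dominant} the second vanishes exactly when $\omega_s(v^+-v)=0$ for all $s\notin K_j$. So $p$ has the required property.

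Suppose that distinct $s,s'$ lie outside $K_j$, and let $A=\{F_j,F_jss'\}$. If $(x,t,u)\in X_A$ then $\omega_s$ and $\omega_{s'}$ vanish on
\[
x-xs's=\alpha_{s'}^\vee(x)\alpha_{s'}+\alpha_s^\vee(xs')\alpha_s,
\]
so both $s$ and $s'$ fix $X_A$ pointwise. This does not happen in $N_\M$, because $\dim D(A)\le1$. Suppose instead that $s$ lies outside both $K_i$ and $K_j$, where $i\ne j$, and let $A=\{F_i,F_js\}$. On $X_A$ we have $\omega_s(x)=t_s=\omega_s(xs)$, so $s$ fixes $X_A$ pointwise. Again this does not happen in $N_\M$, because $D(A)=0$. Thus (iii) holds.

\smallskip
\emph{Sufficiency of} (iii). Take any facet cover. Each $s\in K_j$ preserves $X_{F_j}$, and does not fix it pointwise since $W_*(F_j)=1$. Hence $\alpha_s\in X_{F_j}$. By (iii), the projection of $Y_{F_j}$ to $V_0$ therefore lies in $\R\nu_j$. If this projection is zero, then $X_{F_j}$ is $W$-invariant, so $F_j$ is too and $\nu_j=0$. Thus $Y_F$ always projects onto $\R\nu_F$. Subtracting a vector of $Y_F$ from its translate in $Y_{Fw}$ now gives $D(A)\subset Y_A$. We claim that
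\begin{equation}\label{eq:D}
Y_A\cap V_0=D(A).
\end{equation}
Choose one facet $F_jw_j\in A$ from each orbit that meets $A$. Then $Y_A=D(A)+\sum Y_{F_j}w_j$. As the non-zero $\nu_j$ are independent, (\ref{eq:D}) follows once we show:
\begin{equation}\label{eq:relation}
\text{if }(c_j\nu_j,u_j)\in Y_{F_j}\subset V_0\oplus U^W\text{ and }\sum u_j=0,\text{ then }y=\sum c_j\nu_j=0.
\end{equation}

Let $v$ generate a ray of the face $\tau=F_1\cap\cdots\cap F_d$, and let $B$ be the set of facets containing $v$. The normals $\nu_F-z_F$, for $F\in B$, span $v^\perp$. By the independence of the $z_j$, their span meets $V_0$ in $D(B)$. So $D(B)=V_0\cap v_0^\perp$, and $X_B$ projects into $\R v_0$. If $v_0\ne0$, then $W$ does not fix the ray $\theta(X_B)$ pointwise, so does not fix $X_B$ pointwise, and the projection is all of $\R v_0$. Since $y\in Y_B$, we conclude in either case that $\ip y{v_0}=0$. Hence $y$ is orthogonal to the projection of $\tau$ to $V_0$. But every dominant $x$ lies in this projection: choose $v\in V$ with $v_0=x$ and $\ip v{z_j}=\ip x{\nu_j}$ for all $j$, and note that $v\in\sigma$ by Lemma \ref{lem:dominant}. Therefore $y=0$, and (\ref{eq:D}) is proved.

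An element $w$ fixes $X_A$ pointwise if and only if the image of $w-1$ lies in $Y_A\cap V_0$. So the isotropy group of $X_A$ is the same in all facet covers. It remains to see that the inclusions among the $X_A$ are also the same. We show that, for a facet $G$,
\[
X_A\subset X_G\iff\nu_G-\nu_F\in D(A)\text{ for some }F\in A\text{ in the orbit of }G.
\]
The right side gives $Y_G\subset Y_F+D(A)\subset Y_A$. Conversely let $X_A\subset X_G$, with $G$ in the $j$-th orbit. Applying $\theta$ gives $\bigcap_{F\in A}F\subset G$. The vector $v\in V^W$ with $\ip v{z_i}=\delta_{ij}$ lies in every facet outside the $j$-th orbit, and not in $G$. So $A$ contains some $F$ from that orbit, and $\nu_G-\nu_F\in Y_A\cap V_0=D(A)$.
\end{proof}

\begin{example}
For the symplectic monoid $\overline{k^*Sp_{2n}}$ the cone is $\{(x,t)\mid\pm x_1\pm\cdots\pm x_n\le t\}$. Its facets form one orbit, with $\nu_1$ a fundamental weight, so $N_\M$ is the least cover. For $n=2$ this is the cone on a square considered in \cite{EF1}. There $|R_\M|=8+32+16+1=57$. The two pairs of opposite facets each contribute one more line to $\cS_\M$, with isotropy group of index $4$, so $c(R_\M)=65$. For $\overline{k^*SO_{2n}}$ the cone is the same, but its facets form two orbits with $z_1=z_2$, and there is no least cover.
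\end{example}

\begin{example}\label{ex:env}
A semisimple group with Weyl group $W$ has an enveloping monoid $\Env$ (see \cite{Vinberg} and \cite[Chapter 6]{Renner}). It is a reductive monoid with zero. Its cone consists of the $(x,\xi)\in V_0\oplus V_0$ such that every $\xi-xw$ is a non-negative combination of simple roots, with $W$ acting on $x$ alone. In the coordinates $t=\omega(\xi)$ this is
\[
\sigma=\{(x,t)\in V_0\oplus\R^S\mid\ip x{\omega_sw}\le t_s\text{ for all }s\in S,\ w\in W\}.
\]
Each inequality defines a facet, as it is the only tight one when $x=\omega_sw$, $t_s=\ip xx$ and the other coordinates of $t$ are large. Hence $N_\Env=\EE(W)$, and condition (iii) holds. The cross-section lattice is indexed by certain pairs of subsets of $S$ \cite[Theorem 6.18]{Renner}, so has at most $4^n$ elements.
\end{example}

Putting this example together with Theorem \ref{thm:uniform} gives:

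\begin{corollary}\label{cor:sharp}
Let $W$ be a Weyl group of rank $n$. Then $c(R_\Env)=|\EE(W)|$. The smallest constant $C$ such that $c(R_\M)\le C|\Lambda|$ for all reductive monoids $\M$ with Weyl group $W$ satisfies
\[
4^{-n}|\EE(W)|\le C\le|\EE(W)|.
\]
\end{corollary}

\section{Orders in the classical types}\label{sec:orders}

In this section $W$ has type $A_n$, $B_n$ (equivalently $C_n$) or $D_n$, and $n\to\infty$. We consider every surjection from a finite reflection monoid onto $R_\M$, whatever its reflection group.

Put $m=n+1$ in type $A$ and $m=n$ otherwise. Then $W$ acts by permutations or signed permutations of a basis $\mathbf x_1,\ldots,\mathbf x_m$ of $\R^m$. We identify $V_0$ with $\R^m/\R(1,\ldots,1)$ in type $A$, and with $\R^m$ otherwise. Let $W^\circ$ be $W$ in types $A$ and $D$, and $W(D_m)$ in type $B$. Its rotation subgroup $W^+$ is perfect and equals $[W,W]$.

In type $A$, for $1\le k\le m-1$, let $\cO_k$ be the set of $0,1$ vectors with $k$ non-zero entries. In types $B$ and $D$, for $1\le k\le m-2$, let $\cO_k$ be the set of $0,\pm1$ vectors with $k$ non-zero entries, and let $\cO_m$ be the set of $\pm1$ vectors whose number of minus signs has a prescribed parity. Each $\cO_k$ is a $W^+$-orbit, and the stabilizer in $W^\circ$ of one of its members is a maximal parabolic subgroup. Put $f_k=|\cO_k|$. A facet $F$ has \emph{type} $k$ if $\nu_F$, suitably scaled, lies in $\cO_k$.

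\subsection{Changing the reflection group}

\begin{lemma}\label{lem:group}
Let $m$ be large, and let $\theta:M(W',\cS)\to R_\M$ be a surjection from a finite reflection monoid in a space $U$. Then $\theta$ maps a subgroup $H\subset W'$ isomorphically onto $W^+$, in such a way that $U\cong V_0\oplus U^H$ as a $W^+$-module. If $F$ is a facet of type $k$, and $X_F$ is the smallest member of $\cS$ over $F$, then $Y_F=X_F^\perp$ projects onto $\R\nu_F\subset V_0$.
\end{lemma}

\begin{proof}
As $\theta(W')=W$, some irreducible factor $W_1$ of $W'$ has insoluble image. An insoluble normal subgroup of $W$ contains $W^+$. So the alternating group $\Alt_m$ is a composition factor of $W_1$, and $[W_1,W_1]$ maps onto $W^+$. By the classification of finite reflection groups, $W_1$ has type $A_{m-1}$, $B_m$ or $D_m$.

If $W$ has type $A$, let $H=\Alt_m\subset\Sym_m\subset W_1$. Its normal closure is $[W_1,W_1]$, so $\theta$ is non-trivial on the simple group $H$, and maps it isomorphically onto $W^+$. Every automorphism of $\Alt_m$ is induced by $\Sym_m$. This gives the decomposition of $U$, with $V_0$ the span of the roots of $\Sym_m$.

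If $W$ has type $B$ or $D$, a comparison of orders shows that $W_1$ has type $B_m$ or $D_m$, and that $H=[W_1,W_1]$ maps isomorphically onto $W^+$. The isomorphism matches the groups $\Delta$ of even sign changes, these being the largest normal $2$-subgroups. The characters of $\Delta$ correspond to the subsets of $\{1,\ldots,m\}$ up to complement, and the singletons give the only $\Alt_m$-orbit of size $m$. So $\Delta$ acts on some coordinate line of $W_1$ as it does on $\R\mathbf x_1$. The stabilizer of this line is $\Delta\rtimes\Alt_{m-1}$, and the perfect group $\Alt_{m-1}$ acts trivially on it. Thus the natural module of $W_1$, viewed as a $W^+$-module, is induced from the same character as $V_0$. The resulting isomorphism matches coordinate vectors up to sign.

In both cases every root of $W^\circ$ in $V_0\subset U$ is a root of a reflection $r\in W_1$. Moreover $\theta(r)\ne1$, because the normal closure of $r$ contains $H$.

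Let $P=W^\circ\cap W(F)$ and $P^+=P\cap W^+$. Then $V_0=\R\nu_F\oplus\bigoplus V_i$, where the $V_i$ are the root spaces of the irreducible factors of $P$. Each $V_i$ is a non-trivial irreducible $P^+$-module. Indeed, if $P$ is reducible then $P^+$ projects onto each factor, and otherwise $P^+$ is the rotation group of a system of type $A$ or $D$ of large rank. No two $V_i$ are isomorphic, as some element of $P^+$ acts trivially on just one of the two: use a rotation in a factor of rank at least $2$, or a product of reflections that involves a third factor.

The $P^+$-submodule $Y_F$ therefore contains each $V_i$ or is orthogonal to it. If it contained $V_i$, a reflection $r$ as above would fix $X_F$ pointwise, giving $1\ne\theta(r)\in W_*(F)$, which is impossible. So $Y_F$ projects into $\R\nu_F$. The projection is non-zero, for otherwise $X_F$, and with it $F$, would be $W^+$-invariant.
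\end{proof}

If $\sigma$ has a facet of type $k$, we identify its $W^+$-orbit with $\cO_k$. For $A\subset\cO_k$, the space $Y_A$ projects onto the span of $A$ in $V_0$. Hence subsets with different spans give different members $X_A$ of $\cS$.

\subsection{Counting subspaces}

Call a vector \emph{small} if its entries lie in $\{0,\pm1,\pm2\}$. The next proof follows Odlyzko's method \cite{Odlyzko}, with a few coordinates held back to make the number of non-zero entries exact. It uses the Kolmogorov--Rogozin inequality \cite{Rogozin} in the following form. Suppose that none of some independent random variables takes any one value with probability above $1-\beta$. Then a linear combination of them with at least $L$ non-zero coefficients takes any one value with probability at most $C_0(\beta L)^{-1/2}$, where $C_0$ is absolute.

\begin{lemma}\label{lem:random}
Fix $0<\eta<1$. Suppose that $k\ge\eta m$, and in type $A$ that $k\le m/2$. Then there are at least $f_k^{(1-o(1))m}$ subsets of $\cO_k$ whose spans in $V_0$ are distinct, and whose spans in $\R^m$ each contain at most $e^{o(m)}$ small vectors.
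\end{lemma}

\begin{proof}
Fix $0<\delta<\eta/4$, and put
\[
l=\lfloor(1-\delta)m\rfloor,\qquad r=\lfloor(1-2\delta)m\rfloor,\qquad q=\min\{1,(k-\delta m/2)/l\}.
\]
Let $B$ be an $r\times l$ matrix with independent entries, each non-zero with probability $q$. A non-zero entry is $1$ in type $A$, and a uniformly random sign otherwise. No value has probability above $1-\beta$, where $\beta=\eta/4$. For a suitable constant $L=L(\eta,\delta)$, each of the following has probability tending to $1$.

(a) \emph{Every row extends to a vector in $\cO_k$, with last coordinate $0$ in type $A$.} If $q<1$, the Chernoff bound shows that with high probability every row has between $k-3\delta m/4$ and $k-\delta m/4$ non-zero entries. If $q=1$, every row has $l<k$ of them. The remaining $m-l$ coordinates make up the deficit, and adjust the parity when $k=m$.

(b) \emph{$B$ has rank $r$.} A vector in a given subspace of dimension less than $r$ is determined by fewer than $r$ of its coordinates. So a row lies in the span of its predecessors with probability at most $(1-\beta)^{l-r}$.

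(c) \emph{If $aB$ is small, then $a\in\R^r$ has at most $L$ non-zero entries.} When (b) holds, some $r$ columns form an invertible matrix, and $a$ is determined by this matrix and the corresponding entries of $aB$. There are at most $2^m5^m$ choices of the positions and values of these entries. Fix a choice and condition on those columns. The other $l-r$ columns are independent, so (b) holds and (c) fails with probability at most
\[
10^m\bigl(5C_0(\beta L)^{-1/2}\bigr)^{l-r}.
\]
This tends to $0$ if $L$ is large enough.

Call $B$ good if it satisfies (a)--(c). The span of $L$ rows contains at most $5^L$ small vectors, so the row space of a good matrix contains at most $(5m)^L$. In particular at most $(5m)^{Lr}$ good matrices share a row space.

Rows with the same number of non-zero entries are equally likely. For a row as in (a) this number is within $m-l$ of $k$. By Stirling's formula it is shared by at least $f_ke^{-\gamma m}$ rows, where $\gamma=\gamma(\delta)\to0$ as $\delta\to0$. Each good matrix thus has probability at most $(f_ke^{-\gamma m})^{-r}$. For large $m$ the good matrices therefore have at least
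\[
\tfrac12\bigl(f_ke^{-\gamma m}(5m)^{-L}\bigr)^r
\]
different row spaces.

Choose a good matrix for each, and extend its rows as in (a). The span of the extended rows projects isomorphically onto the row space. So these spans are distinct, and each contains at most $(5m)^L$ small vectors. In type $A$ they remain distinct in $V_0$, since the last coordinate vanishes on them. Finally $f_k\ge2^{k-1}\ge2^{\eta m-1}$, and the result follows by letting $\delta$ tend to $0$ sufficiently slowly.
\end{proof}

\begin{proposition}\label{prop:lower}
If $\sigma$ has a facet of type $k$, then every reflection monoid mapping onto $R_\M$ has order at least $f_k^{(1-o(1))m}$, uniformly in $k$ and $\M$.
\end{proposition}

\begin{proof}
We may assume that the monoid is finite. In type $A$ we may also assume $k\le m/2$, since $\cO_{m-k}=-\cO_k$ in $V_0$ and only spans will matter. Passing to subsequences, either $k/m$ is bounded away from $0$ or $k/m\to0$. Lemmas \ref{lem:group} and \ref{lem:random} settle the first case.

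In the second put $t=\log(m/k)$, so that $t\to\infty$ and $\log f_k=(1+o(1))kt$. If $k=1$ then the units alone number at least $m!$, which is enough. Let $k\ge2$, and put $h=\lceil m/t\rceil$ and $b=\lceil2m/h\rceil\le2t+1$. Note that $h=o(m)$ and $\log(h/k)\ge t-\log t$.

For each $j$ with $h<j<m$ choose a $(k-1)$-subset $I_j$ of $\{1,\ldots,h\}$, using no subset more than $b$ times. At any stage at most $h/2$ subsets are exhausted, so the number of choices for $I_j$ is at least
\[
\tfrac12\binom h{k-1}\ge\tfrac12(h/k)^{k-1}\ge\exp\bigl((1-o(1))(k-1)t\bigr).
\]
Let $A\subset\cO_k$ consist of the vectors $\mathbf x_j+\sum_{i\in I_j}\mathbf x_i$. Its span in $V_0$ determines every $I_j$. So we obtain at least $\exp((1-o(1))m(k-1)t)$ different subspaces $X_A$.

Let $g\in W^+$ be an even permutation of the $\mathbf x_j$ with $h<j<m$. If $g$ fixes $X_A$ pointwise, then each $\mathbf x_j-\mathbf x_{jg}$ lies in $Y_A\cap V_0$, hence in the span of $A$. This forces $I_j=I_{jg}$, so there are at most $b^m$ such $g$. As $\log m\ge t$, each $X_A$ is the domain of at least
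\[
\frac{(m-h-1)!}{2b^m}\ge\exp\bigl((1-o(1))mt\bigr)
\]
elements of the monoid. Multiplying the two estimates gives the result.
\end{proof}

\subsection{The orders}

Let $c_*(R)$ be the smallest order of any reflection monoid mapping onto $R$. Thus
\begin{equation}\label{eq:three}
c_*(R_\M)\le c(R_\M)\le|N_\M|.
\end{equation}
The monoid $\M$ is \emph{$\mathcal J$-irreducible} if $W$ is transitive on the rays of $\sigma$. The basic examples are the monoids $\overline{k^*\rho(G)}$, for $\rho$ an irreducible representation of a simple group $G$ \cite{PR}.

\begin{theorem}\label{thm:orders}
Let $\M$ be a reductive monoid with zero whose Weyl group has type $A_n$, $B_n$, $C_n$ or $D_n$, and let $n\to\infty$.
\begin{description}
\item[(i).] If $\M$ is $\mathcal J$-irreducible and its cone has $f$ facets, then all three quantities in (\ref{eq:three}) are $f^{(1+o(1))n}$, uniformly in $\M$.
\item[(ii).] If $\M=\Env$, then all three are $\exp((\kappa+o(1))n^2)$, where $\kappa=\log2+\frac12$ in type $A$, and $\kappa=\log3+\frac12(1+\log2)$ in the other types.
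\end{description}
\end{theorem}

\begin{proof}
(i). Here $\dim V=n+1$, and $\sigma$ is the cone on the convex hull of $\mu W$ for some dominant $\mu\ne0$. Each member of $\cS_\M$ is an intersection of at most $n+1$ facet hyperplanes. Since $f\ge n+1$,
\[
|N_\M|\le|W|\Bigl(\frac{ef}{n+1}\Bigr)^{n+1}\le(2ef)^{n+1}=f^{(1+o(1))n}.
\]

For the lower bound we recall the facets of the polytope (compare \cite{PR}). By Lemma \ref{lem:dominant}, a dominant functional with stabilizer $W_K$ is maximized on the convex hull of $\mu W_K$. This face is a facet exactly when $K$ omits a single node and no component of $K$ fixes $\mu$. So the orbits of facets correspond to certain fundamental weights $\omega_k$, in the usual numbering.

Let $f'$ be the size of the largest orbit of facets. As $|\omega_kW|\ge2^{\min(k,m-k)}$, there are $O(\log f')$ orbits, and so $f'=f^{1-o(1)}$. The largest orbit contains a facet of some type $k$ with $f_k\ge f'/2$, unless it belongs to $\omega_{m-1}$ in type $B$. In that case $f'=m2^{m-1}$, and the criterion above shows that $\omega_m$ also gives a facet, with $f_m=2^{m-1}$. So there is always a facet of a type $k$ with $f_k=f^{1-o(1)}$, and Proposition \ref{prop:lower} applies.

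\smallskip
(ii). Now $f=\sum_s|\omega_sW|$. Put $k=\lfloor m/2\rfloor$ in type $A$ and $k=\lfloor2m/3\rfloor$ otherwise. Then $\log f$ and $\log f_k$ are both asymptotic to $m\log2$ in type $A$, and to $m\log3$ otherwise. By Stirling's formula $\sum_i\log\binom mi\sim m^2/2$. Outside type $A$ the signs add $\sum_ii\log2\sim\frac12m^2\log2$. Thus
\begin{equation}\label{eq:kappa}
m\log f+\sum_s\log|\omega_sW|=(\kappa+o(1))n^2.
\end{equation}
A member $X_A$ of $\cL$ is cut out by at most one facet from each orbit, together with at most $n$ more, chosen so as to span $D(A)$. Hence $|\EE(W)|\le|W|(1+f)^n\prod_s(1+|\omega_sW|)$, which gives the upper bound.

For the lower bound take any surjection as in Lemma \ref{lem:group}. We claim that (\ref{eq:D}) holds for every set $A$ of facets of types at most $m-3$. Lemma \ref{lem:group} gives $D(A)\subset Y_A$ whenever the types in $A$ are at most $m-2$. As before, it is then enough to prove (\ref{eq:relation}) for the facets $F_j$ with $\nu_j=\omega_j$ and $j\le m-3$, with $U^H$ in place of $U^W$.

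For $i\le m-3$, let $B$ be the set of facets of types at most $m-2$ that contain the point $(\omega_i,\omega(\omega_i))$ of $\sigma$. It contains $F_1,\ldots,F_{m-2}$, and is invariant under the stabilizer of $\omega_i$. So $D(B)$ is invariant under this stabilizer, and contains $\alpha_{i+1}$, and also $\alpha_{i-1}$ if $i>1$. Every component of the diagram with node $i$ removed contains one of these nodes. Hence $D(B)\supset V_0\cap\omega_i^\perp$, and $X_B$ projects into $\R\omega_i$. The projection is non-zero, since $W^+$ does not fix the face $\theta(X_B)$ pointwise. The vector $y$ of (\ref{eq:relation}) lies in $Y_B$, so $\ip y{\omega_i}=0$. This holds for all $i\le m-3$, and $y$ is a combination of these $\omega_i$. Thus $y=0$, proving the claim.

Take one of the sets $A\subset\cO_k$ given by Lemma \ref{lem:random}, and form $A'$ by adding one facet of each type $i\le m-3$ other than $k$. Then $D(A')=D(A)$. If two such sets satisfy $Y_{A'}=Y_{A''}$, the claim gives
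\[
D(A')=D(A'\cup A'')=D(A'').
\]
So $X_{A'}$ determines $D(A)$, and the coset modulo $D(A)$ of the normals of each type. In particular it determines the span of $A$, and hence $A$. Two members of $\cO_i$ in the same coset differ by a small vector in the span of $A$ in $\R^m$. (In type $A$ this uses the fact that all the differences concerned have coordinate sum zero.) So $\cO_i$ meets at least $f_ie^{-o(m)}$ cosets. The system therefore has at least
\[
f_k^{(1-o(1))m}\prod_{i\le m-3,\ i\ne k}\bigl(f_ie^{-o(m)}\bigr)
\]
members, and (\ref{eq:kappa}) completes the proof.
\end{proof}

The symplectic and orthogonal monoids have $f=2^n$, so the order in (i) is $2^{(1+o(1))n^2}$. For a regular highest weight it is $2^{(1+o(1))n^2}$ in type $A$ and $3^{(1+o(1))n^2}$ otherwise. By contrast, every Renner monoid in Theorem \ref{thm:orders} has order at most $4^n|W|^2=\exp(O(n\log n))$. Combining (ii) with Theorem \ref{thm:uniform} thus gives the worst case:

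\begin{corollary}
For $W$ of classical type and rank $n$, the supremum of $c_*(R_\M)/|R_\M|$, over all reductive monoids $\M$ with Weyl group $W$, is $\exp((\kappa+o(1))n^2)$.
\end{corollary}

\section{Complements}\label{sec:complements}

One might hope for a simple formula for $c(R)$ throughout the range of Theorem \ref{thm:uniform}. However, deciding even whether $c(R)=|R|$ includes deciding whether a matroid is representable over $\R$, a property with infinitely many excluded minors \cite[\S6.5]{Oxley}.

Let $\mathfrak m$ be a loopless matroid on $\{1,\ldots,n\}$, with $n\ge1$. Let $\Omega$ be the set of $0,\pm1$ vectors whose zero set is a flat, and put $a\le b$ if $a_i=b_i$ whenever $a_i\ne0$. This is a semilattice, in which the zero set of $a\wedge b$ is the closure of $\{i\mid a_i=0\text{ or }a_i\ne b_i\}$. The group $W=\langle s_1,\ldots,s_n\rangle$ of sign changes acts faithfully on $\Omega$. The principal ideals, together with $\Omega$ itself, form a system of subsets; let $R_{\mathfrak m}$ be the resulting monoid of partial permutations. For $a\in\Omega$ we have $W(a)=W_*(a)=\langle s_i\mid a_i=0\rangle$. So (R1)--(R4) hold, with $\Lambda$ consisting of the identity and the non-negative vectors.

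\begin{proposition}
We have $c(R_{\mathfrak m})=|R_{\mathfrak m}|$ if and only if $\mathfrak m$ is representable over $\R$.
\end{proposition}

\begin{proof}
Suppose that some cover is an isomorphism. Let $X$ be the subspace over $(1,\ldots,1)$, and let $x_i$ be the coordinates on $V_0=\R^n$. As $Xs_i\ne X$, we have $X\cap Xs_i=X\cap\ker x_i$. So for any set $I$ of indices, $X\cap\bigcap_{i\in I}\ker x_i$ is the subspace over the non-negative vector whose zero set is the closure of $I$. Comparing isotropy groups, $x_j$ vanishes on this subspace exactly when $j$ lies in the closure of $I$. Hence the restrictions of the $x_i$ to $X$ represent $\mathfrak m$.

Conversely, let $Q\subset\R^n$ be a subspace on which the coordinates represent $\mathfrak m$. In $V_0\oplus\R^n$ put
\[
X_a=\bigl\{((a_ix_i)_i,\,x)\bigm|x\in Q,\ x_i=0\text{ whenever }a_i=0\bigr\}\qquad(a\in\Omega).
\]
Then $X_a\cap X_b=X_{a\wedge b}$ and $X_{aw}=X_aw$. The zero set of $a$ is a flat, so a generic $x$ in this definition has the same zero set as $a$. Thus the $X_a$ are distinct proper subspaces with isotropy groups $W_*(a)$, and they give a cover isomorphic to $R_{\mathfrak m}$.
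\end{proof}

\end{document}
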